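\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A short proof of the metric cotype inequality\\ for Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{46B80, 46B85}

\begin{abstract}
We give a short proof of the following theorem of Giladi, Mendel and Naor, with an explicit constant. If a Banach space $X$ has Rademacher cotype $q$ with constant $C$, and $m\ge 6n^{1+\frac1q}$ is a multiple of $4$, then all $f:\Z_m^n\to X$ satisfy
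$$
\sum_{j=1}^n\E_x\left\|f\left(x+\frac m2e_j\right)-f(x)\right\|_X^q\le (2Cm)^q\,\E_{x,\delta}\|f(x+\delta)-f(x)\|_X^q,
$$
where $x\in\Z_m^n$ and $\delta\in\{-1,0,1\}^n$ are independent and uniform. The proof uses one box average, telescoping sums and the triangle inequality. The same idea with a smooth kernel gives the inequality for $m\ge 48n^{\frac12+\frac1q}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following Mendel and Naor~\cite{MN08}, a metric space $(M,d)$ has metric cotype $q$ with constant $\Gamma$ when to each $n\in\N$ there corresponds an even $m\in\N$ such that all $f:\Z_m^n\to M$ satisfy
\begin{equation}\label{eq:metric}
\sum_{j=1}^n\E_x\, d\left(f\left(x+\frac m2e_j\right),f(x)\right)^q\le \Gamma^qm^q\,\E_{x,\delta}\,d\big(f(x+\delta),f(x)\big)^q.
\end{equation}
Here $e_1,\ldots,e_n$ are the coordinate vectors. Under an expectation sign, the variables $x\in\Z_m^n$, $\delta\in\{-1,0,1\}^n$ and $\e\in\{-1,1\}^n$ are always independent and uniformly distributed.

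A Banach space $X\ne\{0\}$ has Rademacher cotype $q\in[2,\infty)$ when, for some constant $C$, all finite sequences $v_1,\ldots,v_n\in X$ satisfy
\begin{equation}\label{eq:cotype}
\sum_{j=1}^n\|v_j\|_X^q\le C^q\,\E_\e\Big\|\sum_{j=1}^n\e_jv_j\Big\|_X^q.
\end{equation}
We write $C_q(X)$ for the least such $C$, and note that $C_q(X)\ge1$.

Mendel and Naor proved that the two notions agree for Banach spaces. In applications to embeddings one wants $m$ to be small. Their derivation of~\eqref{eq:metric} from~\eqref{eq:cotype} needs $m$ of order $n^{2+\frac1q}$ in general, and Giladi, Mendel and Naor saved a factor of $n$:

\begin{theorem}[{\cite[Theorem~1.2]{GMN11}}]\label{thm:GMN}
Suppose that the Banach space $X$ has Rademacher cotype $q$. If $n\in\N$ and $m\ge 6n^{1+\frac1q}$ is a multiple of $4$, then~\eqref{eq:metric} holds for all $f:\Z_m^n\to X$, with $\Gamma$ depending only on $q$ and $C_q(X)$.
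\end{theorem}

Our purpose is to give a short and self-contained proof of Theorem~\ref{thm:GMN}. It comes out in the following explicit form.

\begin{theorem}\label{thm:main}
Suppose that the Banach space $X$ has Rademacher cotype $q$. Let $n,m\in\N$, where $m$ is a multiple of $4$, and put $K=C_q(X)m+2n^{1+\frac1q}$. Then all $f:\Z_m^n\to X$ satisfy
\begin{align}
\sum_{j=1}^n\E_x\left\|f\left(x+\frac m2e_j\right)-f(x)\right\|_X^q&\le K^q\,\E_{x,\e}\|f(x+\e)-f(x)\|_X^q,\label{eq:sign}\\
\sum_{j=1}^n\E_x\left\|f\left(x+\frac m2e_j\right)-f(x)\right\|_X^q&\le \frac32K^q\,\E_{x,\delta}\|f(x+\delta)-f(x)\|_X^q.\label{eq:ternary}
\end{align}
\end{theorem}

If $m\ge 6n^{1+\frac1q}$ then $K\le\frac43C_q(X)m$. Since $\frac43\sqrt{3/2}<2$, inequality~\eqref{eq:ternary} gives Theorem~\ref{thm:GMN} with $\Gamma=2C_q(X)$.

\medskip
\noindent{\bf Notation.} For an $X$-valued function $g$ on a probability space, $\|g\|=(\E\|g\|_X^q)^{1/q}$ is its $L_q$ norm. Applying~\eqref{eq:cotype} pointwise and integrating shows that this norm also satisfies~\eqref{eq:cotype}, with the same constant. The coordinatewise product of two vectors is written $y\odot z$. A \emph{sign vector} is an element of $\{-1,1\}^n$.

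\subsection{The smoothing step}\label{sec:idea}

We keep the outline of~\cite{MN08}, which is called smoothing and approximation in~\cite{GMN11}. One replaces $f$ by a nearby local average, applies~\eqref{eq:cotype} to the partial differences of that average, and adds up these differences along the coordinate axes. The difficulty lies in the smoothing estimate, which bounds the Rademacher sum of the partial differences by the diagonal increments of $f$.

In~\cite{GMN11} each direction has its own average, and the Rademacher sum is expanded exactly in terms of increments along diagonals of all the coordinate subcubes. This takes a series of combinatorial identities. The coefficients are bivariate Bernoulli numbers, which are estimated through their generating function. A further computation compares the resulting weights with the uniform measure on $\{-1,0,1\}^n$.

None of these steps is needed here. Walk from $-\e$ to $\e$, changing one coordinate at a time. This writes a diagonal increment of the average as the desired Rademacher sum, except that each term is evaluated at a point displaced by a sign vector. The error in one term is therefore a mixed second difference of a convolution. We let the coordinate difference act on the kernel, and the diagonal difference act on $f$. For a box whose side has order $n$, the first contributes a factor $O(1/n)$, which pays for the $n$ terms. The second is an increment of exactly the kind that appears on the right of~\eqref{eq:sign}.

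\subsection{A smaller value of $m$ from smooth kernels}

In a continuous version of this argument the $n$ errors can be estimated together, and they partly cancel. This gives the following supplement, which is not used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:sqrt}
Theorem~\ref{thm:main} also holds with $K=C_q(X)m+16n^{\frac12+\frac1q}$. In particular, \eqref{eq:metric} holds in $X$ with $\Gamma=2C_q(X)$ whenever $m\ge48n^{\frac12+\frac1q}$ is a multiple of $4$.
\end{theorem}

The exponent $\frac12+\frac1q$ matches the lower bound for smoothing and approximation schemes that follows from~\cite[Proposition~4.1]{GMN11}.

\subsection{The relation to earlier work and an open problem}

Besides the outline, we take several devices from earlier papers and reprove what we need. Averages over boxes with a parity constraint are used in~\cite{MN08,GMN11}, and our approximation estimate~\eqref{eq:approx} is a variant of~\cite[Lemma~5.1]{MN08}. The passage from~\eqref{eq:sign} to~\eqref{eq:ternary} is the easy case of the averaging over sub-tori in~\cite[Section~2]{GMN11}. Metric cotype with sign increments, as in~\eqref{eq:sign}, appears in~\cite{NS16,EMN19}. Changing one coordinate at a time is of course a standard device. Our contribution is its use in the identity~\eqref{eq:key}, which replaces Section~3 of~\cite{GMN11}.

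The closest continuous relative of the argument is Begun's proof~\cite{Beg99}, by convolution, of Bourgain's almost extension theorem~\cite{Bou87}. The use of a squared cosine density to gain a factor $\sqrt n$ over the box, as in Section~\ref{sec:smooth}, is familiar from the work of Kindler, O'Donnell, Rao and Wigderson on rounding~\cite{KORW08}. Eskenazis and Gordin~\cite{EG26} cite a work of Mendel entitled \emph{Improved scaling in the metric cotype inequality}. We have not seen that work and cannot compare its results or method with ours. In particular, we claim no priority for the exponent in Theorem~\ref{thm:sqrt}.

For fixed $\Gamma$, the order of $m$ in~\eqref{eq:metric} is at least $n^{1/q}$, and this order suffices in spaces of cotype $q$ that have nontrivial type~\cite{MN08}. Recent preprints obtain the sharp order for $L_1$~\cite{CWX26} and for the Schatten trace class~\cite{JLW26}. On the other hand, Cheng and Liu~\cite[Proposition~2.1]{CL26} show that for $0<\alpha<1-\frac2q$, every snowflake $(M,d^\alpha)$ embeds isometrically in a Banach space whose cotype $q$ constant is bounded in terms of $\alpha$ and $q$. For this embedding of $\Z_m^n$ with its $\ell_\infty$ metric, \eqref{eq:metric} forces $n^{1/q}(m/2)^\alpha\le\Gamma m$. Letting $\alpha$ tend to $1-\frac2q$ when $q>2$, we see that the answer to the following question lies between $\frac12$ and $\frac12+\frac1q$.

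\begin{ques}
What is the infimum of those $\theta$ for which every Banach space $X$ of cotype $q$ satisfies~\eqref{eq:metric} with $m=O(n^\theta)$, the constants depending only on $\theta$, $q$ and $C_q(X)$?
\end{ques}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

For $y\in\Z^n$ let $T_yg(x)=g(x+y)$. These translations are commuting isometries of $L_q(\Z_m^n;X)$. Fix $f:\Z_m^n\to X$, and put
$$
\omega(y)\eqdef\|T_yf-f\|,\qquad D\eqdef\big(\E_\e\,\omega(\e)^q\big)^{1/q}.
$$
Then $\omega(-y)=\omega(y)$ and $\omega(y+z)\le\omega(y)+\omega(z)$. If $\sigma$ is a fixed sign vector, then $\e\odot\sigma$ is a uniform sign vector. So by Minkowski's inequality,
\begin{equation}\label{eq:steps}
\big(\E_\e\,\omega(\e\odot y)^q\big)^{1/q}\le rD\qquad\text{whenever $y$ is a sum of $r$ sign vectors.}
\end{equation}

Define a box, its averaging operator, and the partial differences by
$$
Q\eqdef\{-n,-n+2,\ldots,n-2,n\}^n,\qquad A\eqdef\frac1{|Q|}\sum_{y\in Q}T_y,\qquad \Delta_j\eqdef T_{2e_j}-I.
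$$
Every point of $Q$ is a sum of $n$ sign vectors, and $\e\odot Q=Q$ for every $\e$. Hence~\eqref{eq:steps} gives the approximation estimate
\begin{equation}\label{eq:approx}
\|Af-f\|\le\frac1{|Q|}\sum_{y\in Q}\omega(y)=\frac1{|Q|}\sum_{y\in Q}\E_\e\,\omega(\e\odot y)\le nD.
\end{equation}
The smoothing estimate is the following lemma, proved in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:smooth}
With the above notation,
$$
\bigg(\E_\e\Big\|\sum_{j=1}^n\e_j\Delta_jAf\Big\|^q\bigg)^{1/q}\le4D.
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Replace $f$ by $Af$, and split $\frac m2e_j$ into $\frac m4$ steps equal to $2e_j$. The triangle inequality gives
$$
\omega\left(\frac m2e_j\right)\le2\|Af-f\|+\frac m4\|\Delta_jAf\|.
$$
Take the $\ell_q$ norm in $j$. Using~\eqref{eq:approx} for the first term, and~\eqref{eq:cotype} followed by Lemma~\ref{lem:smooth} for the second, we get
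$$
\bigg(\sum_{j=1}^n\omega\left(\frac m2e_j\right)^q\bigg)^{1/q}\le 2n^{1+\frac1q}D+\frac m4\,C_q(X)\cdot4D=KD.
$$
This is~\eqref{eq:sign}.

To deduce~\eqref{eq:ternary}, fix $b\in\{0,1\}^n$, apply~\eqref{eq:sign} to the function $x\mapsto f(z+b\odot x)$, and average over $z\in\Z_m^n$. The result is
$$
\sum_{j=1}^nb_j\,\omega\left(\frac m2e_j\right)^q\le K^q\,\E_\e\,\omega(b\odot\e)^q.
$$
Now let the $b_j$ be independent of each other and of $\e$, each equal to $1$ with probability $\frac23$. Then $b\odot\e$ is uniform on $\{-1,0,1\}^n$, so averaging over $b$ gives~\eqref{eq:ternary}.
\end{proof}

\section{Proof of Lemma~\ref{lem:smooth}}\label{sec:lemma}

The box $Q$ is a disjoint union of rows parallel to $e_j$, each consisting of $n+1$ points with spacing $2$. On each row the sum of $T_{y+2e_j}-T_y$ telescopes to a difference of two translations. Therefore
\begin{equation}\label{eq:box}
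\|\Delta_jAg\|\le\frac2{n+1}\|g\|\qquad\text{for all } g:\Z_m^n\to X.
\end{equation}

Fix $\e\in\{-1,1\}^n$, and walk from $-\e$ to $\e$ by changing the coordinates in order. The $j$th step joins the sign vector
$$
\eta_j\eqdef(\e_1,\ldots,\e_{j-1},-1,-\e_{j+1},\ldots,-\e_n)
$$
to $\eta_j+2e_j$. It starts at $\eta_j$ if $\e_j=1$, and ends at $\eta_j$ if $\e_j=-1$. Thus
$$
T_\e-T_{-\e}=\sum_{j=1}^n\e_j\Delta_jT_{\eta_j}.
$$
Since all these operators commute with $A$, it follows that
\begin{equation}\label{eq:key}
\sum_{j=1}^n\e_j\Delta_jAf=A(T_\e f-T_{-\e}f)+\sum_{j=1}^n\e_j\Delta_jA(f-T_{\eta_j}f).
\end{equation}
The operator $A$ is a contraction, so~\eqref{eq:box} and~\eqref{eq:key} give
\begin{equation}\label{eq:pointwise}
\Big\|\sum_{j=1}^n\e_j\Delta_jAf\Big\|\le2\omega(\e)+\frac2{n+1}\sum_{j=1}^n\omega(\eta_j).
\end{equation}

When $\e$ is uniform, $\eta_j$ is uniform on one half of $\{-1,1\}^n$ and $-\eta_j$ is uniform on the other half. Since $\omega$ is even, $\E_\e\,\omega(\eta_j)^q=D^q$. By Minkowski's inequality, the $L_q$ norm in $\e$ of the right side of~\eqref{eq:pointwise} is at most $2D+\frac{2n}{n+1}D\le4D$.\qed

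\medskip
This completes the proofs of Theorems~\ref{thm:GMN} and~\ref{thm:main}.

\section{Smooth kernels: Proof of Theorem~\ref{thm:sqrt}}\label{sec:smooth}

We keep the notation $f,\omega,D$ of Section~\ref{sec:main}. It suffices to prove~\eqref{eq:sign} with the new $K$, because the deduction of~\eqref{eq:ternary} did not depend on the value of $K$.

\subsection{Rounding}

Give $\Z_m^n\times(\R/m\Z)^n$ its Haar probability measure, and define on it
$$
F(x,u)\eqdef f(x+2\lfloor u\rfloor),
$$
where the integer part is taken in each coordinate. In this section translations $T_y$ (now with $y\in\R^n$), convolutions and derivatives act on the variable $u$. The function $w(y)\eqdef\|T_yF-F\|$ is even and subadditive, and
$$
w(y)^q=\int_{[0,1)^n}\omega\big(2\lfloor u+y\rfloor\big)^q\,du.
$$
In particular, $w(\frac m4e_j)=\omega(\frac m2e_j)$.

Fix $y\in[-1,1]^n$, and let $u\in[0,1)^n$ be uniform and independent of $\e$. The coordinates of $\lfloor u+\e\odot y\rfloor$ are independent and symmetric, with values in $\{-1,0,1\}$. This vector therefore has the law of $\e\odot b$ for a random $b\in\{0,1\}^n$ that is independent of $\e$. Since $2b$ is a sum of two sign vectors, \eqref{eq:steps} gives
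\begin{equation}\label{eq:round}
\big(\E_\e\,w(\e\odot y)^q\big)^{1/q}\le2D\qquad\text{for all }y\in[-1,1]^n.
\end{equation}

\subsection{The kernel}

Choose an integer $k$ with $\pi\sqrt n\le k\le4\sqrt n$. (Take $k=4$ if $n=1$; for $n\ge2$ the interval has length greater than $1$.) Define
$$
\rho(y)\eqdef\prod_{j=1}^n\frac1k\cos^2\left(\frac{\pi y_j}{2k}\right)\mathbf 1_{[-k,k]}(y_j).
$$
This is a $C^1$ probability density on $\R^n$ that is even in each coordinate. Under it, the functions $\partial_j\rho/\rho=-\frac\pi k\tan\left(\frac{\pi y_j}{2k}\right)$ are independent random variables with mean $0$ and variance $\pi^2/k^2$. Write $\partial_\e=\sum_j\e_j\partial_j$. By the Cauchy--Schwarz inequality, for every sign vector $\e$,
\begin{equation}\label{eq:kernel}
\int_{\R^n}|\partial_\e\rho(y)|\,dy\le\frac{\pi\sqrt n}k\le1.
\end{equation}

\subsection{Approximation and smoothing}

Put $G=F*\rho$, which is $C^1$ in $u$. The symmetry of $\rho$, the bound $w(y)\le kw(y/k)$ and~\eqref{eq:round} give
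\begin{equation}\label{eq:approx2}
\|G-F\|\le\int_{[-k,k]^n}\E_\e\,w(\e\odot y)\,\rho(y)\,dy\le2kD\le8\sqrt n\,D.
\end{equation}
We have $\partial_\e G=F*\partial_\e\rho$ and $T_\e G-G=\int_0^1T_{t\e}\partial_\e G\,dt$. These yield the counterpart of~\eqref{eq:key}:
$$
\partial_\e G=(T_\e F-F)*\rho+\int_0^1(F-T_{t\e}F)*\partial_\e\rho\,dt.
$$
By~\eqref{eq:kernel} it follows that $\|\partial_\e G\|\le w(\e)+\int_0^1w(t\e)\,dt$. Hence, by~\eqref{eq:round} and Minkowski's inequality,
\begin{equation}\label{eq:smooth2}
\bigg(\E_\e\Big\|\sum_{j=1}^n\e_j\partial_jG\Big\|^q\bigg)^{1/q}\le4D.
\end{equation}
Finally,
$$
\omega\left(\frac m2e_j\right)=w\left(\frac m4e_j\right)\le2\|G-F\|+\frac m4\|\partial_jG\|.
$$
Taking the $\ell_q$ norm in $j$ and using~\eqref{eq:approx2}, \eqref{eq:cotype} and~\eqref{eq:smooth2}, we obtain
$$
\bigg(\sum_{j=1}^n\omega\left(\frac m2e_j\right)^q\bigg)^{1/q}\le\Big(16n^{\frac12+\frac1q}+C_q(X)m\Big)D,
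$$
which is~\eqref{eq:sign} with the required $K$.\qed

\end{document}
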